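\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\ub}{\overline{\mathfrak{u}}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\M}{M^{\g}_{\p}(\lambda)}
\DeclareMathOperator{\res}{res}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Singular vectors in scalar generalized Verma modules of Heisenberg parabolic type via a tensor product: $A_n$-series}
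\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Křižka and Somberg classified the $\mathfrak{sl}(n-r+2,\C)$-singular vectors, $n-r>2$, in the scalar generalized Verma modules for the Heisenberg parabolic subalgebra of $\mathfrak{sl}(n+2,\C)$. We give a short proof of their classification, including the explicit formulas. The Verma module is embedded into the tensor product of two modules induced from parabolic subalgebras with commutative nilradicals. There the equations for singular vectors separate into two binomial recurrences, which are solved at once for all values of the parameters. The proof also covers $n-r=2$.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\g=\mathfrak{sl}(n+2,\C)$, let $\p\subset\g$ be the parabolic subalgebra with Heisenberg nilradical $\uf$, and let $\g'_r\simeq\mathfrak{sl}(n-r+2,\C)$ be the subalgebra obtained by deleting $r$ of the inner rows and columns. This article is concerned with the vectors in a scalar generalized Verma module $\M$ that are annihilated by $\uf'_r=\uf\cap\g'_r$. These $\g'_r$-singular vectors describe the homomorphisms into $\M$ from generalized Verma modules for $\g'_r$. Dually, they describe the covariant differential operators from line bundles on the complexified CR-sphere to vector bundles on a complexified subsphere, cf.\ \cite{KOSS,KP}.

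For $n-r>2$ and all $\lambda$, the singular vectors were determined by Křižka and Somberg \cite[Theorems 3.5--3.8]{KS}. Their proof extends the F-method of \cite{KOSS,KP}. They realize $\M$ through twisted $\mathcal{D}$-modules, compute the action of $\g$ in exponential coordinates, and apply the algebraic Fourier transform. This leads to a system of third order, equivalent to two coupled three-term recurrences, which they solve in four separate cases. In later work, Frahm and Weiske \cite{FW} treated the spherical principal series of groups of rank one, where they solve a system of fourth order combinatorially. Ditlevsen, Kubo and Pérez-Valdés \cite{DKP} treated $({\rm GL}(3,\mathbb{R}),{\rm GL}(2,\mathbb{R}))$, which lies outside the range of \cite{KS}. We are not aware of a second proof of the full result of \cite{KS}.

Our aim is to prove that result by an elementary argument. We embed $\M$ into a tensor product $M_1\otimes M_2$ of Verma modules attached to the projective space and to its dual. In effect, the variable $z$ that represents the center of the Heisenberg algebra is split into two variables $s$ and $t$. One half of the equations for a singular vector is then a two-term recurrence in $t$, and the other half is a two-term recurrence in $s$. Their common solutions are
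\begin{align*}
 (1+tD)^\alpha(1-sD)^\beta p ,
\end{align*}
where $D$ is the derivative with respect to an invariant quadratic form and the polynomial $p$ does not involve $s$ and $t$. Such a solution lies in $\M$ exactly when $\square p=(\alpha+\beta)Dp$, where $\square$ is the Laplace operator. Putting $s=t=z/2$ gives the formulas of \cite{KS}.

Several ingredients have predecessors. The embedding is the algebraic counterpart of viewing the flag manifold as the incidence hypersurface in $\mathbb{P}^{n+1}\times(\mathbb{P}^{n+1})^*$. The operator $\Delta$ that cuts out its image plays the role of the Laplacian in the ambient construction of CR geometry \cite{Fef,GG}. The observation that a change of ordering simplifies the equations is central to \cite{DKP}; up to conventions, their ordered picture is the restriction of ours to $s=0$ or $t=0$. The use of the Fischer decomposition and the generating function $(1+w)^\alpha(1-w)^\beta$ come from \cite{KS}, where this function is obtained after the case analysis.

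Section~\ref{sec:verma} fixes the notation and constructs the embedding. In Section~\ref{sec:singular} we solve the equations and deduce the classification, Theorems~\ref{thm:main} and~\ref{thm:r0}. As an example, we derive the product formula conjectured in \cite[Section 3.6]{KS}. Appendix~\ref{app} recalls the Fischer decomposition.

No statement of \cite{KS} is used in the proofs. We rely only on the Poincaré--Birkhoff--Witt theorem and, in order to identify highest weights, on the irreducibility of the spaces of bihomogeneous harmonic polynomials. The argument is valid for $n-r\geq2$. The case $n-r=1$ is excluded here, as it is in \cite{KS}.

\section{Generalized Verma modules}
\label{sec:verma}

\subsection{Representation theoretical notation}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Fix $n$ and $r\in\N_0$ with
\begin{align*}
 m=n-r\geq2 .
\end{align*}
Rows and columns of matrices are indexed by $0,1,\dots,n,\infty$, and $E_{jk}$ are the matrix units. The subalgebra $\p=\lf\oplus\uf$ of $\g=\mathfrak{sl}(n+2,\C)$ consists of the block upper triangular matrices with blocks of sizes $1,n,1$. The opposite nilradical $\ub$ has the basis $E_{i0}$, $E_{\infty i}$ $(1\leq i\leq n)$, $E_{\infty0}$.

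The subalgebra $\g'_r$ consists of the matrices in $\g$ supported on the indices $0,1,\dots,m,\infty$. We put $\lf'_r=\lf\cap\g'_r$ and $\uf'_r=\uf\cap\g'_r$. The Lie algebra $\uf'_r$ is generated by $E_{0i}$ and $E_{i\infty}$ for $1\leq i\leq m$.

For $\lambda_1,\lambda_2\in\C$, let $\lambda=\lambda_1\omega_1+\lambda_2\omega_{n+1}$ be the character $X\mapsto\lambda_1X_{00}-\lambda_2X_{\infty\infty}$ of $\p$. The module $\M=U(\g)\otimes_{U(\p)}\C_\lambda$ is free over $U(\ub)$ with generator $v_\lambda$. We want to determine its subspace $\M^{\uf'_r}$ of $\uf'_r$-invariants.

The answer will be written in the variables $x=(x_1,\dots,x_n)$, $y=(y_1,\dots,y_n)$ and $z$. Let $\ub$ act on $\C[x,y,z]$ by
\begin{align}\label{eq:model}
 E_{i0}=-x_i-\tfrac12z\partial_{y_i},\qquad E_{\infty i}=-y_i+\tfrac12z\partial_{x_i},\qquad E_{\infty0}=-z ,
\end{align}
and define
\begin{align*}
 \Phi\colon\M\to\C[x,y,z],\qquad \Phi(uv_\lambda)=u\cdot1\quad\text{for }u\in U(\ub).
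\end{align*}
An ordered monomial in the basis of $\ub$ is sent, up to sign, to the corresponding monomial in $x,y,z$ plus terms of lower degree. Hence $\Phi$ is bijective. It is the map called $\tau\circ\Phi_{\lambda+\rho}$ in \cite{KS}, because that map is also $\ub$-linear for \eqref{eq:model} and sends $v_\lambda$ to $1$.

\subsection{Embedding of $\M$ into a tensor product}

Let $M_1$ be the $\mathfrak{gl}(n+2,\C)$-module induced from the character $\lambda_1X_{00}$ of the parabolic subalgebra $\{X;\,X_{j0}=0\text{ for }j\neq0\}$. Let $M_2$ be induced from the character $-\lambda_2X_{\infty\infty}$ of $\{X;\,X_{\infty j}=0\text{ for }j\neq\infty\}$. In both cases the opposite nilradical is commutative, so
\begin{align*}
 M_1=\C[x_1,\dots,x_n,x_\infty],\qquad M_2=\C[y_0,y_1,\dots,y_n],
\end{align*}
where $E_{j0}$ acts on $M_1$ as $-x_j$ and $E_{\infty j}$ acts on $M_2$ as $-y_j$. Denote by $\theta_1$ and $\theta_2$ the Euler operators of these two polynomial rings.

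\begin{lemma}\label{lem:abelian}
The remaining matrix units act by
\begin{align*}
 E_{jk}&=x_j\partial_{x_k}, & E_{00}&=\lambda_1-\theta_1, & E_{0j}&=(\theta_1-\lambda_1)\partial_{x_j} &&\text{on } M_1\quad(j,k\neq0),\\
 E_{jk}&=-y_k\partial_{y_j}, & E_{\infty\infty}&=\theta_2-\lambda_2, & E_{j\infty}&=(\theta_2-\lambda_2)\partial_{y_j} &&\text{on } M_2\quad(j,k\neq\infty).
\end{align*}
\end{lemma}

\begin{proof}
An operator on a polynomial ring is determined by its value at $1$ and its commutators with the variables. This gives the first two formulas in each line immediately. In the third formulas both sides kill $1$, and
\begin{align*}
 [E_{0j},x_k]&=E_{kj}-\delta_{jk}E_{00}=x_k\partial_{x_j}+\delta_{jk}(\theta_1-\lambda_1)=[(\theta_1-\lambda_1)\partial_{x_j},x_k],\\
 [E_{j\infty},y_k]&=-E_{jk}+\delta_{jk}E_{\infty\infty}=y_k\partial_{y_j}+\delta_{jk}(\theta_2-\lambda_2)=[(\theta_2-\lambda_2)\partial_{y_j},y_k].\qedhere
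\end{align*}
\end{proof}

Put $s=x_\infty$ and $t=y_0$. Adding the two actions, we obtain on $M_1\otimes M_2=\C[x,y,s,t]$, for $1\leq i,j\leq n$,
\begin{gather}
 E_{i0}=-x_i-t\partial_{y_i},\qquad E_{\infty i}=-y_i+s\partial_{x_i},\qquad E_{\infty0}=-s-t,\label{eq:lower}\\
 E_{00}=\lambda_1-\theta_1-t\partial_t,\qquad E_{ij}=x_i\partial_{x_j}-y_j\partial_{y_i},\qquad E_{\infty\infty}=\theta_2+s\partial_s-\lambda_2,\label{eq:levi}\\
 E_{0i}=(\theta_1-\lambda_1)\partial_{x_i}-y_i\partial_t,\qquad E_{i\infty}=(\theta_2-\lambda_2)\partial_{y_i}+x_i\partial_s.\label{eq:raise}
\end{gather}
The vector $1$ transforms under $\p$ by $\lambda$, so there is a $\g$-homomorphism $\iota\colon\M\to\C[x,y,s,t]$ with $\iota(v_\lambda)=1$. We set
\begin{align*}
 \square=\sum_{i=1}^n\partial_{x_i}\partial_{y_i},\qquad \Delta=\square+\partial_s-\partial_t,\qquad \res F=F|_{s=t=z/2}.
\end{align*}

\begin{proposition}\label{prop:embedding}
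The map $\iota$ is an isomorphism of $\M$ onto $\ker\Delta$, and $\Phi=\res\circ\,\iota$.
\end{proposition}

\begin{proof}
The operator $\Delta$ kills $1$ and commutes with the operators \eqref{eq:lower}, so the image of $\iota$ lies in $\ker\Delta$. The map $\res$ carries \eqref{eq:lower} to \eqref{eq:model}, so $\res\circ\,\iota=\Phi$. Since $\Phi$ is bijective, it remains to show that $\res$ is injective on $\ker\Delta$. If $F\neq0$ and $\res F=0$, then $F=(s-t)^kG$ with $k\geq1$ and $G$ not divisible by $s-t$. Thus $\Delta F\equiv2k(s-t)^{k-1}G\not\equiv0$ modulo $(s-t)^k$.
\end{proof}

\section{Singular vectors for the pair $(\g,\g'_r)$}
\label{sec:singular}

\subsection{Solution of the equations for singular vectors}

We write $x=(x',x'')$ and $y=(y',y'')$, where $x'$ and $y'$ comprise the first $m$ variables. Accordingly, $q=\sum_{i=1}^nx_iy_i=q'+q''$ and $\square=\square'+\square''$. Let $\Hc'_{a,b}$ be the space of $\square'$-harmonic polynomials of degree $a$ in $x'$ and degree $b$ in $y'$, and define $\Hc''_{c,d}$ likewise. By Appendix~\ref{app},
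\begin{align}\label{eq:fischer}
 \C[x,y]=\bigoplus_{a,b,c,d\in\N_0}\C[q',q'']\otimes\Hc'_{a,b}\otimes\Hc''_{c,d},
\end{align}
and on the summand indexed by $(a,b,c,d)$ the operator $\square$ acts on the first factor by $Q_{a+b,c+d}$, where
\begin{align}\label{eq:Q}
 Q_{\mu,\nu}=q'\partial_{q'}^2+(m+\mu)\partial_{q'}+q''\partial_{q''}^2+(r+\nu)\partial_{q''}.
\end{align}
For $r=0$ the variable $q''$ is omitted, $\Hc''_{0,0}=\C$, and the other spaces $\Hc''_{c,d}$ are zero.

Let $D$ be the operator acting as $\partial_{q'}$ on the first factor in \eqref{eq:fischer}, extended linearly over $s$, $t$ and $z$. It is locally nilpotent, so power series in $D$ act on polynomials. The sum of the terms in \eqref{eq:fischer} with $a=0$ and the sum of those with $b=0$ are, respectively, the $D$-stable subalgebras
\begin{align*}
 \Ac=\C[q',y',x'',y''],\qquad \Bc=\C[q',x',x'',y''].
\end{align*}

\begin{lemma}\label{lem:gradient}
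A polynomial $p\in\C[x,y]$ lies in $\Ac$ if and only if there is $G\in\C[x,y]$ with $\partial_{x_i}p=y_iG$ for $i=1,\dots,m$. In that case $G=Dp$. The same holds for $\Bc$ with $x$ and $y$ interchanged.
\end{lemma}

\begin{proof}
For $p\in\Ac$ the chain rule gives $\partial_{x_i}p=y_iDp$. For the converse we may assume that $p$ is homogeneous of degree $k$ in $x'$. We use induction on $k$, the case $k=0$ being trivial. Equality of mixed derivatives gives $y_1\partial_{x_i}G=y_i\partial_{x_1}G$ for $i\leq m$. Taking $i=2$, we see that $\partial_{x_1}G=y_1G_1$ for a polynomial $G_1$, and then $\partial_{x_i}G=y_iG_1$ for all $i\leq m$. By induction $G\in\Ac$. Euler's identity now gives $kp=q'G\in\Ac$.
\end{proof}

Give the variables $x_i$ the bidegree $(1,0)$, the variables $y_i$ the bidegree $(0,1)$, and $s,t$ the bidegree $(1,1)$. The operators $\Delta$, $E_{0i}$ and $E_{i\infty}$ are bihomogeneous, so we may work in one bidegree at a time. Fix $(r_1,r_2)\in\N_0^2$ and put
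\begin{align*}
 \alpha=r_1-\lambda_1-1,\qquad\beta=r_2-\lambda_2-1,\qquad\phi(w)=(1+tw)^\alpha(1-sw)^\beta ,
\end{align*}
the powers being binomial series in $w$. The operator $\phi(D)$ is invertible and preserves the bidegree.

\begin{lemma}\label{lem:solve}
The $\uf'_r$-invariants of bidegree $(r_1,r_2)$ in $\C[x,y,s,t]$ are exactly the polynomials $\phi(D)p$, where $p\in\C[x,y]$ has bidegree $(r_1,r_2)$ and satisfies
\begin{align}\label{eq:admissible}
 (\alpha=0\ \text{ or }\ p\in\Ac)\qquad\text{and}\qquad(\beta=0\ \text{ or }\ p\in\Bc).
\end{align}
\end{lemma}

\begin{proof}
The two degrees are measured by $\theta_1+t\partial_t$ and $\theta_2+s\partial_s$. For $F$ of bidegree $(r_1,r_2)$, the formulas \eqref{eq:raise} therefore read
\begin{align}\label{eq:system}
 E_{0i}F=(\alpha-t\partial_t)\partial_{x_i}F-y_i\partial_tF,\qquad
 E_{i\infty}F=(\beta-s\partial_s)\partial_{y_i}F+x_i\partial_sF.
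\end{align}
Hence $F=\sum_{j,k}F_{j,k}s^jt^k$ is $\uf'_r$-invariant if and only if
\begin{align*}
 (k+1)y_iF_{j,k+1}=(\alpha-k)\partial_{x_i}F_{j,k},\qquad (j+1)x_iF_{j+1,k}=(j-\beta)\partial_{y_i}F_{j,k}
\end{align*}
for $i\leq m$ and all $j,k$. So an invariant $F$ is determined by $p=F_{0,0}$. Moreover, the equations for $j=k=0$ and Lemma~\ref{lem:gradient} give \eqref{eq:admissible}.

Conversely, let $p$ satisfy \eqref{eq:admissible} and put $F=\phi(D)p$, so that $F_{0,0}=p$. If $\alpha=0$, then $F$ does not depend on $t$, and $E_{0i}F=0$ by \eqref{eq:system}. If $\alpha\neq0$, then $F\in\Ac[s,t]$. Thus $\partial_{x_i}F=y_iDF$ for $i\leq m$, and
\begin{align*}
 E_{0i}F=y_i\big(\alpha D-(1+tD)\partial_t\big)\phi(D)p=0.
\end{align*}
In the same way, either $\beta=0$ and $F$ does not depend on $s$, or $F\in\Bc[s,t]$ and $E_{i\infty}F=x_i\big(\beta D+(1-sD)\partial_s\big)\phi(D)p$. In both cases $E_{i\infty}F=0$.
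\end{proof}

It remains to decide which of these invariants belong to $\M$.

\begin{lemma}\label{lem:laplace}
For every $p\in\C[x,y]$ we have $\Delta\phi(D)p=\phi(D)\big(\square-(\alpha+\beta)D\big)p$.
\end{lemma}

\begin{proof}
By \eqref{eq:Q} we have $[\square,D]=-D^2$, and hence $[\square,\phi(D)]=-D^2(\partial_w\phi)(D)$. The claim follows from
\begin{align*}
 \frac{(\partial_s-\partial_t-w^2\partial_w)\phi}{\phi}
 =-\frac{\alpha(w+tw^2)}{1+tw}-\frac{\beta(w-sw^2)}{1-sw}=-(\alpha+\beta)w.
\end{align*}
\end{proof}

\subsection{The structure of singular vectors}

To state the classification we use the notation of \cite{KS}. Let $\Pc_\ell\subset\C[q',q'']$ be the space of forms of degree $\ell$, and put
\begin{align*}
 \Sc^\lambda_{\ell,k}&=\{u\in\Pc_\ell;\ Q_{\lambda_1+\lambda_2+2-k,\,k-2\ell}\,u=0\},\\
 T^\lambda_{r_1,r_2}&=\big(1+\tfrac z2\partial_{q'}\big)^{r_1-\lambda_1-1}\big(1-\tfrac z2\partial_{q'}\big)^{r_2-\lambda_2-1},\\
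 \Vc^\lambda_{a,b,c,d}&=\bigoplus_{\ell=0}^{\min\{c,d\}}T^\lambda_{a+c,b+d}\,\Sc^\lambda_{\ell,c+d}\otimes\Hc'_{a,b}\otimes\Hc''_{c-\ell,d-\ell}\ \subset\ \C[x,y,z].
\end{align*}
In \cite{KS} the operator $T^\lambda_{r_1,r_2}$ is introduced through a recurrence for its coefficients. That recurrence expresses the equation $(1-w^2)g'=(\alpha-\beta-(\alpha+\beta)w)g$ for $g(w)=(1+w)^\alpha(1-w)^\beta$, so the two definitions agree on the spaces above.

\begin{theorem}\label{thm:main}
Let $m=n-r\geq2$ and $\lambda_1,\lambda_2\in\C$. Then $\Phi$ maps $\M^{\uf'_r}$ isomorphically onto the direct sum of those of the following spaces whose condition is satisfied:
\begin{align*}
 &\bigoplus_{c=0}^\infty\bigoplus_{d=0}^\infty\Vc^\lambda_{0,0,c,d} &&\text{for all }\lambda,\\
 &\bigoplus_{c=0}^{\lambda_1}\bigoplus_{d=0}^\infty\Vc^\lambda_{\lambda_1+1-c,0,c,d} &&\text{if }\lambda_1\in\N_0,\\
 &\bigoplus_{c=0}^\infty\bigoplus_{d=0}^{\lambda_2}\Vc^\lambda_{0,\lambda_2+1-d,c,d} &&\text{if }\lambda_2\in\N_0,\\
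 &\bigoplus_{c=0}^{\lambda_1}\bigoplus_{d=0}^{\lambda_2}\Vc^\lambda_{\lambda_1+1-c,\lambda_2+1-d,c,d} &&\text{if }\lambda_1,\lambda_2\in\N_0.
\end{align*}
Each summand $\Vc^\lambda_{a,b,c,d}$ corresponds to a multiple of the irreducible $\lf'_r$-module with highest weight
\begin{align}\label{eq:weight}
 (\lambda_1-2a-c)\omega_1+a\omega_2+b\omega_m+(\lambda_2-2b-d)\omega_{m+1},
\end{align}
where the $\omega_i$ are the fundamental weights of $\g'_r$. For $m>2$ the non-zero summands are the $\lf'_r$-isotypical components.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:embedding} and Lemmas~\ref{lem:solve} and~\ref{lem:laplace}, the images under $\Phi$ of the singular vectors of bidegree $(r_1,r_2)$ are the polynomials $\res\phi(D)p=T^\lambda_{r_1,r_2}p$, where $p\in\C[x,y]$ has bidegree $(r_1,r_2)$ and satisfies \eqref{eq:admissible} and
\begin{align}\label{eq:harmonic}
 \big(\square-(\alpha+\beta)D\big)p=0.
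\end{align}
By \eqref{eq:fischer}, the part of $\C[x,y]$ of this bidegree is the direct sum of the spaces
\begin{align*}
 \Pc_\ell\otimes\Hc'_{a,b}\otimes\Hc''_{c-\ell,d-\ell},\qquad a+c=r_1,\quad b+d=r_2,\quad0\leq\ell\leq\min\{c,d\}.
\end{align*}
Condition \eqref{eq:admissible} selects the summands for which
\begin{align}\label{eq:index}
 (a=0\ \text{ or }\ a+c=\lambda_1+1)\qquad\text{and}\qquad(b=0\ \text{ or }\ b+d=\lambda_2+1),
\end{align}
and these are the indices listed in the theorem. The operator in \eqref{eq:harmonic} does not change the two harmonic factors, so the equation can be solved in each summand separately. On $\Pc_\ell$ it acts by $Q_{a+b-\alpha-\beta,\,c+d-2\ell}$. Since $a+b-\alpha-\beta=\lambda_1+\lambda_2+2-c-d$, its kernel there is $\Sc^\lambda_{\ell,c+d}$. This proves the decomposition.

For the module structure we use \eqref{eq:levi}. The operators $E_{ij}$ with $1\leq i,j\leq m$ commute with $q'$ and $\square'$, hence with $\phi(D)$. They act only on the factor $\Hc'_{a,b}$, which is irreducible with highest weight vector $x_1^ay_m^b$. On the corresponding vectors $\phi(D)p$, the elements $E_{00},E_{11},\dots,E_{mm},E_{\infty\infty}$ have the eigenvalues
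\begin{align*}
 \lambda_1-a-c,\quad a,\quad0,\ \dots,\ 0,\quad-b,\quad b+d-\lambda_2 .
\end{align*}
Their successive differences give \eqref{eq:weight}. For $m>2$ this weight determines $(a,b,c,d)$.
\end{proof}

For $r>0$, all the summands are non-zero. Indeed, for $k\geq2\ell$ and $u=\sum_ju_j(q')^{\ell-j}(q'')^j$, the equation defining $\Sc^\lambda_{\ell,k}$ is
\begin{align*}
 (j+1)(j+r+k-2\ell)\,u_{j+1}=-(\ell-j)(\ell-j+m+\lambda_1+\lambda_2+1-k)\,u_j,\qquad 0\leq j<\ell .
\end{align*}
The factor on the left is positive, so $\dim\Sc^\lambda_{\ell,k}=1$. By \eqref{eq:fischer}, the multiplicity of \eqref{eq:weight} in $\Vc^\lambda_{a,b,c,d}$ is then $\sum_\ell\dim\Hc''_{c-\ell,d-\ell}=\binom{c+r-1}{c}\binom{d+r-1}{d}$.

For $r=0$, only finitely many summands survive. We drop the primes from the notation.

\begin{theorem}\label{thm:r0}
Let $r=0$, $n\geq2$, and put $N=\lambda_1+\lambda_2+n+1$. Then $\Phi$ maps $\M^{\uf}$ isomorphically onto the direct sum of those of the following spaces whose condition is satisfied:
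\begin{align*}
 &\Hc_{0,0} &&\text{for all }\lambda,\\
 &\Hc_{\lambda_1+1,0} &&\text{if }\lambda_1\in\N_0,\\
 &\Hc_{0,\lambda_2+1} &&\text{if }\lambda_2\in\N_0,\\
 &\Hc_{\lambda_1+1,\lambda_2+1} &&\text{if }\lambda_1,\lambda_2\in\N_0,\\
 &P_\lambda\Hc_{0,0} &&\text{if }N\in\N,\\
 &P^1_\lambda\Hc_{-\lambda_2-n,0} &&\text{if }N\in\N\text{ and }{-\lambda_2-n}\in\N,\\
 &P^2_\lambda\Hc_{0,-\lambda_1-n} &&\text{if }N\in\N\text{ and }{-\lambda_1-n}\in\N.
\end{align*}
Here $P_\lambda=T^\lambda_{N,N}(q^N)$, $P^1_\lambda=T^\lambda_{\lambda_1+1,N}(q^N)$ and $P^2_\lambda=T^\lambda_{N,\lambda_2+1}(q^N)$.
\end{theorem}

\begin{proof}
In Theorem~\ref{thm:main} only the terms with $c=d=\ell$ contribute, and $\Pc_\ell=\C q^\ell$. Since
\begin{align*}
 Q_{\lambda_1+\lambda_2+2-2\ell,\,0}\,q^\ell=\ell(N-\ell)q^{\ell-1},
\end{align*}
the space $\Sc^\lambda_{\ell,2\ell}$ is non-zero exactly for $\ell=0$ and $\ell=N$. For $\ell=0$, condition \eqref{eq:index} gives the first four spaces. For $\ell=N\in\N$, it gives $a\in\{0,-\lambda_2-n\}$ and $b\in\{0,-\lambda_1-n\}$. The numbers $-\lambda_2-n$ and $-\lambda_1-n$ cannot both lie in $\N$, because their sum $1-n-N$ is negative. This leaves the last three spaces.
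\end{proof}

Note that the condition for $P^1_\lambda$ forces $\lambda_1\in\N_0$ and $\lambda_2\notin\N_0$, and symmetrically for $P^2_\lambda$. Sorting by whether $\lambda_1$ and $\lambda_2$ lie in $\N_0$, Theorem~\ref{thm:main} gives parts i), and Theorem~\ref{thm:r0} gives parts ii), of \cite[Theorems 3.5--3.8]{KS}. One misprint in the preprint has to be corrected for this comparison. In Theorem 3.7\,ii) the conditions on $-\lambda_2-n$ should be conditions on $-\lambda_1-n$, as the symmetry with Theorem 3.6 also requires.

\subsection{An example}

For $r=0$, the singular vector $P_\lambda$ factorizes in $U(\ub)$. This is the formula conjectured in \cite[Section 3.6]{KS}, where $E_{i0}$, $E_{\infty i}$, $E_{\infty0}$ are called $f_i$, $g_i$, $c$. Products of this kind are well known for the CR invariant powers of the sub-Laplacian \cite{Gr,GG}, so we claim only the short derivation.

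\begin{proposition}
Let $N=\lambda_1+\lambda_2+n+1\in\N$ and $L=\sum_{i=1}^nE_{i0}E_{\infty i}$. Then
\begin{align*}
 \Phi^{-1}(P_\lambda)=\prod_{j=0}^{N-1}\big(L+(j-\lambda_2)E_{\infty0}\big)\,v_\lambda .
\end{align*}
\end{proposition}

\begin{proof}
Restriction to $s=0$ is injective on $\ker\Delta$, by the argument of Proposition~\ref{prop:embedding} with $s$ in place of $s-t$. We may therefore apply $\iota$ to both sides and put $s=0$. The left side becomes $(1+tD)^{\lambda_2+n}q^N$. By \eqref{eq:lower}, the elements $L$ and $E_{\infty0}$ now act on $\C[q,t]$ as $q(1+tD)+nt$ and $-t$. Since $[D,q]=1$, we have for every $\gamma\in\C$
\begin{align*}
 (1+tD)^\gamma q=\big(q(1+tD)+\gamma t\big)(1+tD)^{\gamma-1}=\big(L+(n-\gamma)E_{\infty0}\big)(1+tD)^{\gamma-1}
\end{align*}
as operators on $\C[q,t]$. Applying this with $\gamma=\lambda_2+n-j$ for $j=0,\dots,N-1$ gives the result.
\end{proof}

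\appendix

\section{The Fischer decomposition}
\label{app}

We recall the classical facts behind \eqref{eq:fischer} and \eqref{eq:Q}. Consider $k\geq1$ pairs of variables $x_i,y_i$, with $q=\sum_ix_iy_i$ and $\square=\sum_i\partial_{x_i}\partial_{y_i}$. Let $W_{a,b}$ be the space of polynomials of bidegree $(a,b)$, and let $\Hc_{a,b}=W_{a,b}\cap\ker\square$. On $W_{a,b}$ we have $[\square,q]=k+a+b$, and therefore
\begin{align}\label{eq:radial}
 \square(q^jh)=j(j-1+k+a+b)\,q^{j-1}h\qquad\text{for }h\in\Hc_{a,b}.
\end{align}

We claim that $W_{a,b}=\bigoplus_jq^j\Hc_{a-j,b-j}$. This is clear if $ab=0$. If it holds for $W_{a-1,b-1}$, then by \eqref{eq:radial} the map $f\mapsto\square(qf)$ acts on each summand of $W_{a-1,b-1}$ by a positive scalar, and so it is bijective. Hence $W_{a,b}=\Hc_{a,b}\oplus qW_{a-1,b-1}$, and the claim follows by induction. Applying the claim and \eqref{eq:radial} to $(x',y')$ and to $(x'',y'')$ gives \eqref{eq:fischer} and \eqref{eq:Q}.

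Finally, for $k\geq2$ the space $\Hc_{a,b}$ is an irreducible $\mathfrak{sl}(k,\C)$-module under the operators $x_i\partial_{x_j}-y_j\partial_{y_i}$. With $y=\bar x$, this is the irreducibility under ${\rm U}(k)$ of the spherical harmonics of bidegree $(a,b)$, see \cite[Section 12.2]{Ru}. The harmonic polynomial $x_1^ay_k^b$ is killed by the operators with $i<j$, so it is the highest weight vector.

\begin{thebibliography}{9}

\bibitem{DKP} J.~Ditlevsen, T.~Kubo and V.~Pérez-Valdés, \emph{The ordered F-system for the F-method and differential symmetry breaking operators for $(GL(3,\mathbb{R}),GL(2,\mathbb{R}))$}, arXiv:2607.27956.

\bibitem{Fef} C.~Fefferman, \emph{Monge--Ampère equations, the Bergman kernel, and geometry of pseudoconvex domains}, Ann. of Math. \textbf{103} (1976), 395--416.

\bibitem{FW} J.~Frahm and C.~Weiske, \emph{Symmetry breaking operators for real reductive groups of rank one}, J. Funct. Anal. \textbf{279} (2020); arXiv:1812.00697.

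\bibitem{GG} A.~R.~Gover and C.~R.~Graham, \emph{CR invariant powers of the sub-Laplacian}, J. Reine Angew. Math. \textbf{583} (2005), 1--27; arXiv:math/0301092.

\bibitem{Gr} C.~R.~Graham, \emph{Compatibility operators for degenerate elliptic equations on the ball and Heisenberg group}, Math. Z. \textbf{187} (1984), 289--304.

\bibitem{KOSS} T.~Kobayashi, B.~Ørsted, P.~Somberg and V.~Souček, \emph{Branching laws for Verma modules and applications in parabolic geometry. I}, Adv. Math. \textbf{285} (2015), 1796--1852; arXiv:1305.6040.

\bibitem{KP} T.~Kobayashi and M.~Pevzner, \emph{Differential symmetry breaking operators: I. General theory and F-method}, Selecta Math. \textbf{22} (2016), 801--845; arXiv:1301.2111.

\bibitem{KS} L.~Křižka and P.~Somberg, \emph{Algebraic analysis on scalar generalized Verma modules of Heisenberg parabolic type I.: $A_n$-series}, arXiv:1502.07095; published in Transform. Groups \textbf{22} (2017). Numbers of statements refer to the arXiv preprint.

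\bibitem{Ru} W.~Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, New York, 1980.

\end{thebibliography}

\end{document}
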